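\documentclass[envcountsame,envcountsect,runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\spnewtheorem{assumptions}[theorem]{Assumptions}{\bfseries}{}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{}
\spnewtheorem{notation}[theorem]{Notation}{\bfseries}{}
\spnewtheorem{construction}[theorem]{Construction}{\bfseries}{}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{prop}[theorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{cor}[theorem]{Corollary}{\bfseries}{\itshape}

\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gH}{\mathrel{\mathcal{H}}}
\newcommand{\gD}{\mathrel{\mathcal{D}}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\tow}{\mathsf{tow}}
\newcommand{\eps}{\varepsilon}

\begin{document}

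\title{Free Burnside Semigroups of Index Two:\\ Maximal Subgroups of Unbounded and Infinite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Free Burnside Semigroups of Index Two}
\institute{}
\maketitle

\begin{abstract}
By a theorem of do Lago, the maximal subgroups of a free Burnside semigroup satisfying $x^n=x^{n+m}$ are free Burnside groups of exponent $m$. Their rank is $1$ for $n\geq 3$, whereas for $n=2$ he found examples of rank $2m-1$. We determine how large the rank can be for $n=2$. For every $m\geq 2$ it is unbounded, already on two generators, and it admits no elementary bound in the length of the idempotent. If some finitely generated group of exponent $m$ is infinite, in particular for all $m\geq 8000$, every ideal contains a maximal subgroup of infinite rank.
\end{abstract}

\section{Introduction}

A basic invariant of a semigroup is the collection of its maximal subgroups. For the \emph{free Burnside semigroups} these groups are known up to a single parameter. Recall that the free Burnside semigroup of \emph{index} $n$ and \emph{period} $m$ on an alphabet $A$ is the quotient of $A^+$ by the identity $x^n=x^{n+m}$. Write $B(r,m)$ for the free group of rank $r$ in the variety of groups satisfying $x^m=1$. Do Lago \cite{lago98} proved that every maximal subgroup of a free Burnside semigroup has the form $B(r,m)$. Thus what remains to be understood is the rank $r$.

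For $n\geq 3$ the rank is always $1$. For $n=1$ the semigroup has only finitely many $\mathcal{J}$-classes, and its structure was described by Ka\v{d}ourek and Pol\'ak \cite{kp90}. Index two is the least understood case. Here do Lago constructed, for each $m\geq 2$, a maximal subgroup of rank $2m-1$, and we know of no larger rank in the literature. This leaves two questions: is the rank bounded in terms of $m$ and $A$, and is it at least always finite?

In this paper we show that the answer to both questions is negative. Our proof combines three observations.
\begin{enumerate}[(1)]
\item No element of the semigroup is divisible by all words. Hence, given an idempotent $e$, we can join two divisors of $e$ so that the result does not divide $e$.
\item Such a junction determines a new idempotent $f$. Between two junctions one can place \emph{any} element of the maximal subgroup $G$ of $e$ without leaving the maximal subgroup of $f$.
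\item The sequence of elements placed between the junctions is an invariant of the word, provided that it is read in a free Burnside group.
\end{enumerate}
So the \emph{order} of one maximal subgroup becomes, up to a loss of one, a lower bound for the \emph{rank} of the next, and this step can be repeated indefinitely. Put $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$. Our main result is the

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{%
\textbf{Rank Theorem.} Let $m\geq 2$, let $A$ be a finite alphabet with at least two letters, and let $S$ be the free Burnside semigroup on $A$ satisfying $x^2=x^{2+m}$.
\begin{enumerate}[(a)]
\item For every $j\geq 0$, some word of length at most $|A|\,(6m)^{5j+2}$ represents an idempotent whose maximal subgroup has rank greater than $\tow(j)$.
\item In every ideal of $S$ the ranks of the maximal subgroups have no finite upper bound.
\item If $B(r,m)$ is infinite for some finite $r$, then every ideal of $S$ contains a maximal subgroup isomorphic to $B(\omega,m)$.
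\end{enumerate}}}
\medskip

The hypothesis of (c) holds for odd $m\geq 665$ by Adian \cite{adian79} and for all $m\geq 8000$ by Lysenok \cite{lysenok96}. For these $m$ a concrete example is the maximal subgroup containing
\[ (abababbababa)^2, \]
which is not finitely generated. For every $m\geq 2$ the theorem implies that all the groups $B(r,m)$ with $r$ finite embed into one two-generated free Burnside semigroup of period $m$.

\paragraph{Related work.} The study of index one goes back to Green and Rees \cite{gr52}. For $n\geq 3$ the congruence classes are regular languages and the word problem is decidable, by work of de Luca and Varricchio \cite{lv92}, McCammond \cite{mc91}, do Lago \cite{lago96} and Guba \cite{guba93}; see the survey \cite{ls01}.

The closest work is \cite{lago98}, where the rank of a maximal subgroup is expressed as the cyclomatic number of a graph attached to its $\mathcal{J}$-class. Reading a word as a path whose edges are maximal factors, and evaluating that path in a free Burnside group, is an idea from \cite{kp90,lago98}. Our invariant in Section~\ref{sec:inv} is a variant of it, for which we give a direct proof. That two squares joined end to end may hide a third square is a familiar feature of index two; it is used, for instance, by Plyushchenko and Shur \cite{ps11}. Our contribution is to turn this effect into a step that raises the rank, and to show that the step is always available on a fixed alphabet.

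We do not settle the word problem for index two, nor Brzozowski's conjecture \cite{brz80} for the identity $x^2=x^3$.

\section{Free Burnside Semigroups}

This section fixes the setting and collects the elementary facts used later.

\begin{assumptions}
Throughout the paper, $m\geq 2$ and $A$ is a finite alphabet containing two distinct letters $a$ and $b$. We denote by $\sim$ the least congruence on $A^*$ with $x^2\sim x^{2+m}$ for all words $x$, and put $S=A^+/{\sim}$.
\end{assumptions}

\begin{notation}
\begin{enumerate}[(a)]
\item A word $u$ \emph{divides} $v$ if $v\sim\lambda u\mu$ for some $\lambda,\mu\in A^*$. The set of all divisors of $v$ is denoted by $\Div(v)$.
\item We apply Green's relations of $A^*/{\sim}$ to words. Thus $u\gR v$ means that $u\sim v\alpha$ and $v\sim u\beta$ for some words $\alpha,\beta$. The relation $\gL$ is dual, $\gH$ is the intersection of $\gR$ and $\gL$, and $\gD$ is their composite.
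\item A word $e$ is \emph{idempotent} if $ee\sim e$. Its $\mathcal{H}$-class $H_e$ is then the maximal subgroup with identity $e$. We call $e$ \emph{full} if it contains every letter of $A$.
\item For a set $X$, we write $B(X,m)$ for the free group on $X$ in the variety defined by $x^m=1$.
\end{enumerate}
\end{notation}

Recall that $\gR$ is preserved by left multiplication, that $\gL$ is preserved by right multiplication, and that $\mathcal{D}$-equivalent idempotents have isomorphic maximal subgroups.

\begin{lem}\label{lem:basic}
\begin{enumerate}[(a)]
\item The word $x^{2m}$ is idempotent, and $x^j\gH x^{2m}$ for all $j\geq 2$. Every subgroup of $S$ satisfies $g^m=1$.
\item If $uv$ divides $u$, then $uv\gR u$. Dually, if $vu$ divides $u$, then $vu\gL u$.
\item Equivalent words have the same factors of length two, and the same number of occurrences of each letter modulo $m$.
\end{enumerate}
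\end{lem}

\begin{proof}
Items (a) and (c) are immediate from the defining relations. For (b), suppose that $u\sim\lambda uv\mu$. Then $u\sim\lambda^{2m}u(v\mu)^{2m}$. Since $(v\mu)^{2m}$ is idempotent, it follows that $u\sim u(v\mu)^{2m}$, whence $uv\gR u$. The second statement is symmetric. \qed
\end{proof}

\begin{rem}\label{rem:retract}
The abelianization of $B(X,m)$ is the direct sum of $|X|$ copies of $\mathbb{Z}_m$. So $B(X,m)$ determines $|X|$, cannot be generated by fewer than $|X|$ elements, and has order at least $m^{|X|}$ for finite $X$. If a group satisfying $x^m=1$ maps onto $B(X,m)$, then the epimorphism splits by freeness, and $B(X,m)$ is a retract of that group. Also $B(r,m)$ is a retract of $B(r',m)$ whenever $r\leq r'$.
\end{rem}

\begin{theorem}[do Lago \cite{lago98}]\label{thm:lago}
Every maximal subgroup of $S$ is isomorphic to $B(X,m)$ for some set $X$.
\end{theorem}

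The cardinality of $X$ is the \emph{rank} of the subgroup. We use this theorem only to translate statements about retracts into statements about ranks.

\section{Markers}\label{sec:markers}

Our first goal is to find words that do not divide a given word. We work with the congruence $\approx$ generated by $x^2\approx x^3$, which contains $\sim$. A \emph{step} replaces $\alpha x^2\beta$ by $\alpha x^3\beta$, or conversely, where $x$ is nonempty. It is \emph{inner} if $\alpha$ and $\beta$ are both nonempty. A word is \emph{bordered} if one of its nonempty proper prefixes is also a suffix. An \emph{overlap} is a word having a period $\ell\geq 1$ and length greater than $2\ell$.

\begin{defn}
A \emph{marker} is a set $R$ of nonempty words such that
\begin{enumerate}[(M1)]
\item no word of $R$ is bordered;
\item no prefix and no suffix of a word of $R$ is an overlap;
\item $R$ is closed under inner steps.
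\end{enumerate}
\end{defn}

\begin{lem}\label{lem:marker}
Let $R$ be a marker and $u\approx v$. Then $u$ has a factor in $R$ iff $v$ does.
\end{lem}

\begin{proof}
It suffices to treat $u=\alpha x^j\beta$ and $v=\alpha x^{j'}\beta$ with $\{j,j'\}=\{2,3\}$. Consider an occurrence of $z\in R$ in $u$. If it lies in the prefix $\alpha x^2$ or in the suffix $x^2\beta$ of $u$, then $z$ occurs in $v$. If it starts in $\alpha$ and ends in $\beta$, then an inner step transforms $z$ into a factor of $v$, and (M3) applies. For $j=2$ there is no other case.

For $j=3$, the remaining occurrences start before the middle copy of $x$, end after it, and have at least one end inside $x^3$. If both ends are inside $x^3$, then $z$ has period $|x|<|z|$, contrary to (M1). If only the start is inside, then $z$ has a prefix of period $|x|$ and length greater than $2|x|$, contrary to (M2). The last case is symmetric. \qed
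\end{proof}

\begin{defn}
A pair $(P,Q)$ of disjoint markers is \emph{separated} if, in every word, distinct occurrences of words from $P\cup Q$ are disjoint. A \emph{$(P,Q)$-bridge} is a word containing exactly two occurrences of words from $P\cup Q$, namely a prefix in $P$ and a suffix in $Q$.
\end{defn}

\begin{lem}\label{lem:bridge}
Let $(P,Q)$ be separated and let $C$ be a marker. The $(P,Q)$-bridges with a factor in $C$, and those without one, form a separated pair of markers.
\end{lem}

\begin{proof}
We first show that distinct occurrences of bridges are disjoint. Let $z$ and $z'$ be occurrences that meet, with $z$ starting no later than $z'$. Let $p'\in P$ be the prefix of $z'$. If $p'$ is not contained in $z$, it contains the last letter of $z$. It then meets the suffix of $z$ in $Q$, which is impossible. So $p'$ is contained in $z$, and must be its prefix. Thus $z$ and $z'$ start at the same position. As the longer one contains only one occurrence from $Q$, they coincide. In particular (M1) holds, since a bordered word has two distinct occurrences that meet.

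For (M2), let $z$ be a bridge with prefix $p\in P$. Suppose that a prefix $z_0$ of $z$ has period $\ell$ and length greater than $2\ell$. By (M2) for $P$, the word $z_0$ is longer than $p$. By (M1) for $P$ we get $|p|\leq\ell$. But then $p$ occurs twice in $z_0$, a contradiction. Suffixes are treated symmetrically.

For (M3), let $z'$ arise from a bridge $z$ by an inner step. By Lemma~\ref{lem:marker}, $z'$ has a factor in $P$. The words obtained by deleting the first letter of $z$ and of $z'$ are also related by a step, so neither has a factor in $P$. Hence every occurrence from $P$ in $z'$ is a prefix, and there is only one because $(P,Q)$ is separated. Dually, $z'$ contains exactly one occurrence from $Q$, as a suffix. So $z'$ is a bridge. By Lemma~\ref{lem:marker}, it has a factor in $C$ iff $z$ does. \qed
\end{proof}

\begin{construction}
We define markers $P_j$, $Q_j$, $C_j$ for $j\geq 1$, with $(P_j,Q_j)$ separated. Put
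\[ P_1=\{aabb\},\qquad Q_1=\{a(ab)^ib : i\geq 2\},\qquad C_1=\{bbaa\}. \]
Each word $a(ab)^ib$ with $i\geq 1$ contains $aa$ only as a prefix and $bb$ only as a suffix. This gives (M1) and (M2), and shows that distinct occurrences of such words are disjoint. An inner step takes place inside $(ab)^i$, where the root of any square is a power of $ab$ or of $ba$. So no inner step applies if $i=1$, and for $i\geq 2$ the result lies in $Q_1$. The set $C_1$ is a marker by symmetry.

Given $P_j$, $Q_j$ and $C_j$, let
\begin{itemize}
\item $P_{j+1}$ consist of the $(P_j,Q_j)$-bridges with a factor in $C_j$,
\item $Q_{j+1}$ consist of the $(P_j,Q_j)$-bridges with no factor in $C_j$, and
\item $C_{j+1}$ consist of the $(Q_j,P_j)$-bridges with a factor in $C_j$.
\end{itemize}
By Lemma~\ref{lem:bridge} these are markers and $(P_{j+1},Q_{j+1})$ is separated. By induction, every word of $P_j\cup Q_j$ has length at least $2^{j+1}$.
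\end{construction}

\begin{lem}\label{lem:nonempty}
If $p\in P_j$ and $q\in Q_j$, then $pq\in P_{j+1}$ and $p\,ab\,q\in Q_{j+1}$.
\end{lem}

\begin{proof}
Let $s,t\in P_j\cup Q_j$ and $g\in\{\eps,ab\}$. Any occurrence from $P_j\cup Q_j$ in $sgt$, other than $s$ and $t$, would be disjoint from both and so lie inside $g$, which is too short. It therefore suffices to prove
\[ sgt \text{ has a factor in } C_j \quad\text{iff}\quad g=\eps. \]
For $j=1$ this is clear, because $s$ and $t$ contain $bb$ only as a suffix and start with $aa$.

Assume the statement for $j$, and let $s,t\in P_{j+1}\cup Q_{j+1}$. Write $p,q$ for the two occurrences from $P_j\cup Q_j$ in $s$, and $p',q'$ for those in $t$. A further occurrence in $sgt$ would meet $q$, meet $p'$, or lie inside $g$, all of which are impossible. So the only $(Q_j,P_j)$-bridge in $sgt$ is $qgp'$. By the induction hypothesis it belongs to $C_{j+1}$ iff $g=\eps$. \qed
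\end{proof}

\begin{prop}\label{prop:nondivisor}
For every full word $e$ there is a word that does not divide $e$ and is a product of at most six factors of $e$.
\end{prop}

\begin{proof}
Since the words of $P_j$ have length at least $2^{j+1}$, there is a least $j$ such that $e$ has no factor in $P_j$ or has no factor in $Q_j$. Let $R$ be a marker among these two in which $e$ has no factor. If $j=1$, then $R$ contains one of $aabb$ and $aababb$, which are products of at most six letters. If $j>1$, then $e$ has factors $p\in P_{j-1}$ and $q\in Q_{j-1}$. By Lemma~\ref{lem:nonempty}, $R$ contains one of $pq$ and $p\cdot a\cdot b\cdot q$.

In either case we obtain a word $z\in R$ of the required form. If $e\sim\lambda z\mu$, then $e\approx\lambda z\mu$, and $e$ has a factor in $R$ by Lemma~\ref{lem:marker}. Hence $z$ does not divide $e$. \qed
\end{proof}

\section{A Group-Valued Invariant}\label{sec:inv}

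In this section we fix a full word $e$ and put $V=\Div(e)$. The set $V$ contains all letters, is closed under taking factors, and is a union of $\sim$-classes.

\begin{defn}
A \emph{piece} of a word $u$ is an occurrence of a word $z\in V$ which is preceded in $u$ by a letter $c$ and followed by a letter $d$ such that $cz\notin V$ and $zd\notin V$.
\end{defn}

A piece is never properly contained in an occurrence of a word from $V$. Consequently no piece contains another, and ordering the pieces of $u$ by their first positions is the same as ordering them by their last positions.

\begin{notation}
Let $F=B(V/{\sim},m)$, and write $\langle z\rangle$ for the free generator of $F$ given by the class of $z\in V$. If $z_1,\ldots,z_k$ are the pieces of $u$ from left to right, put
\[ \psi(u)=\langle z_1\rangle\cdots\langle z_k\rangle\in F. \]
\end{notation}

\begin{lem}\label{lem:split}
If $w\notin V$, then for all words $\alpha$ and $\beta$,
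\[ \psi(\alpha w\beta)=\psi(\alpha w)\,\psi(w)^{-1}\,\psi(w\beta). \]
\end{lem}

\begin{proof}
A piece of $\alpha w\beta$ cannot contain $w$. So, together with its two neighbouring letters, it lies in $\alpha w$ or in $w\beta$. It lies in both precisely when it is a piece of $w$. The pieces of $w$ come last among those of $\alpha w$, and first among those of $w\beta$. The formula follows. \qed
\end{proof}

\begin{prop}\label{prop:inv}
If $u\sim v$, then $\psi(u)=\psi(v)$.
\end{prop}

\begin{proof}
Put $u_j=\alpha x^j\beta$ with $x$ nonempty. We need to show that $\psi(u_2)=\psi(u_{2+m})$.

\begin{enumerate}[(1)]
\item Suppose that $x^2\notin V$, and let $D=\psi(x^2)^{-1}\psi(x^3)$. Lemma~\ref{lem:split} with $w=x^2$ gives $\psi(\alpha x^{j+1})=\psi(\alpha x^j)D$ for $j\geq 2$. A further application yields
\[ \psi(u_j)=\psi(\alpha x^2)\,D^{j-2}\,\psi(x^2)^{-1}\,\psi(x^2\beta). \]
The claim follows because $D^m=1$.

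\item Suppose that $x^2\in V$, and let $j\in\{2,2+m\}$. Since $x^j\in V$, no piece of $u_j$ is properly contained in $x^j$. The pieces therefore fall into three consecutive groups: those that start in $\alpha$ and end before the last letter of $x^j$; those that contain $x^j$; and those that start after the first letter of $x^j$ and end in $\beta$.

Let $z$ be a piece in the first group, followed by the letter $d$. If $z$ had a prefix $\alpha'x^2$, with $\alpha'$ its part in $\alpha$, then $\alpha'x^j\sim\alpha'x^2$ would lie in $V$. So would its prefix $zd$, which is impossible. Thus $z$ is a piece of $\alpha x^2$. Conversely, every piece of $\alpha x^2$ belongs to the first group. Hence this group does not depend on $j$, and by symmetry neither does the third.

A piece in the second group has the form $\alpha'x^j\beta'$, with $\alpha'$ a proper suffix of $\alpha$ and $\beta'$ a proper prefix of $\beta$. Since $V$ is a union of $\sim$-classes, the same pairs $(\alpha',\beta')$ give pieces for both values of $j$. The corresponding pieces are equivalent, so they contribute the same generators. \qed
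\end{enumerate}
\end{proof}

\section{The Rank Theorem}

We first describe the step that converts order into rank, and then iterate it.

\subsection{Raising the Rank}

\begin{prop}\label{prop:amplify}
Let $e$ be a full idempotent word and $G=H_e$. Let $p$ and $q$ be words with $ep\gR e$ and $qe\gL e$, and put $f=(qep)^{2m}$.
\begin{enumerate}[(a)]
\item If $epqe$ divides $e$, then $f\gD e$ and hence $H_f\cong G$.
\item If $epqe$ does not divide $e$, then $B(G\setminus\{1\},m)$ is a retract of $H_f$. If, moreover, $epqe$ has no pieces with respect to $\Div(e)$, then $B(G,m)$ is a retract of $H_f$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $V=\Div(e)$. We identify each $g\in G$ with a representative that begins and ends with $e$, choosing the word $e$ for the identity. Let
\[ y_g=qgp \qquad\text{and}\qquad y=y_1=qep. \]
From $ep\gR e$ we get $gp\sim gep\gR g$, and therefore $y_g\gR qg\gR qe\gR y$. Dually $y_g\gL y$. It follows that
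\begin{equation}\label{eq:squares}
y_g^2\gR y_gy\gL y^2\gH f .
\end{equation}

For (a), Lemma~\ref{lem:basic}(b) shows that $g=epqe$ lies in $G$. Thus
\[ f\gH y^2=y_g\gH y\gL ep\gR e. \]

For (b), assume that $epqe\notin V$. We proceed in four steps.

\begin{enumerate}[(1)]
\item \emph{The word $\gamma_g=fy_gf$ represents an element of $H_f$.} We have
\[ yy_gy\gR yy_gy_g\gL y_g^3\gH y_g^2, \]
so $yy_gy$ divides $y^2$ by \eqref{eq:squares}. Since $y_g\gH y$, the word $yy_gy$ is equivalent both to a word beginning with $y^2$ and to a word ending with $y^2$. Lemma~\ref{lem:basic}(b) gives $yy_gy\gH y^2\gH f$. Finally,
\[ \gamma_g\sim(y^{2m-1}f)\,(yy_gy)\,(fy^{2m-1}) \]
is a product of three elements of $H_f$.

\item \emph{For all words $\ell$, $r$ and all $g\in G$, we have $\ell gr\in V$ iff $\ell e\in V$ and $er\in V$.} The forward implication holds because $V$ is closed under factors. Conversely, by Lemma~\ref{lem:basic}(b) there are words $\lambda,\mu$ with $\lambda\ell e\sim e\sim er\mu$. Then
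\begin{equation}\label{eq:cancel}
\lambda(\ell gr)\mu\sim g \qquad\text{for all } g\in G,
\end{equation}
and so $\ell gr\in V$.

From now on let $\ell$ be the longest suffix of $epq$ with $\ell e\in V$, and let $r$ be the longest prefix of $pqe$ with $er\in V$. They are a proper suffix and a proper prefix, since $epqe\notin V$. By \eqref{eq:cancel}, the elements
\[ X_g=\langle\ell gr\rangle \qquad (g\in G) \]
are pairwise distinct free generators of $F$.

\item \emph{With $\kappa=\psi(epqe)$ we have, for all $k\geq 0$ and $g_0,\ldots,g_{k+1}\in G$,}
\begin{equation}\label{eq:value}
\psi(y_{g_0}y_{g_1}\cdots y_{g_{k+1}})=\kappa\,X_{g_1}\kappa\,X_{g_2}\kappa\cdots X_{g_k}\kappa .
\end{equation}
The word in question is $q\,g_0\,pq\,g_1\,pq\cdots pq\,g_{k+1}\,p$. By (2), for each $i$ there is a largest occurrence $M_i$ of a word from $V$ that contains the block $g_i$. It contains every occurrence of a word from $V$ that covers the initial or the final copy of $e$ in $g_i$. For $1\leq i\leq k$ we have $M_i=\ell g_ir$, and this is a piece. The occurrences $M_0$ and $M_{k+1}$ reach the ends of the word, because $qe,ep\in V$, so they are not pieces.

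Any other piece lies in no $M_i$ and covers none of these copies of $e$. It must therefore meet one of the factors $pq$ between consecutive blocks $g_i$ and $g_{i+1}$. It then lies in the surrounding factor $epqe$ and avoids its first and last letter, so it is a piece of that factor. Conversely, all pieces of that factor are pieces of the whole word, and they come between $M_i$ and $M_{i+1}$. This proves \eqref{eq:value}.

\item By Proposition~\ref{prop:inv} we can define
\[ \Psi\colon H_f\to F,\qquad \Psi(u)=\psi(u)\psi(f)^{-1}. \]
Since $f$ has the factor $epqe$, we have $f\notin V$. For $u,v\in H_f$, Lemma~\ref{lem:split} gives
\[ \psi(uv)=\psi(ufv)=\psi(uf)\psi(f)^{-1}\psi(fv)=\psi(u)\psi(f)^{-1}\psi(v). \]
So $\Psi$ is a homomorphism. Put $W=X_1\kappa$. By \eqref{eq:value},
\[ \psi(f)=\kappa W^{2m-2} \qquad\text{and}\qquad \psi(\gamma_g)=\kappa W^{2m-1}X_g\kappa W^{2m-1}. \]
Using $W^m=1$, we obtain
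\[ \Psi(\gamma_g)=\kappa W^{-1}X_g\kappa W\kappa^{-1}=X_1^{-1}(X_g\kappa)X_1, \]
and consequently $\Psi(\gamma_g\gamma_1^{-1})=X_1^{-1}X_g$.

Let $\theta\colon F\to B(G\setminus\{1\},m)$ send $X_g$ to the generator $g$ for $g\neq 1$, and all other free generators to $1$. Then $\theta\Psi$ is surjective.

If $epqe$ has no pieces, then $\kappa=1$. In that case let $\theta\colon F\to B(G,m)$ send every $X_g$ to $g$, and all other free generators to $1$. The elements $\theta\Psi(\gamma_g)$ are the images of the free generators under an inner automorphism, so $\theta\Psi$ is again surjective. Both retraction statements now follow from Remark~\ref{rem:retract}. \qed
\end{enumerate}
\end{proof}

\begin{expl}\label{ex:base}
Let $x=a_1\cdots a_k$ list the letters of $A$, and take $e=x^{2m}$, $p=a_1$ and $q=\eps$. The words $x^2,\ldots,x^{m+1}$ represent distinct elements of $H_e$ by Lemma~\ref{lem:basic}(c), so $|H_e|\geq m$. By the same item, no divisor of $e$ has the factor $a_1a_1$. Hence $epqe=ea_1e$ does not divide $e$. It has no pieces, since a piece would lie inside $ea_1$ or inside the final $e$, and both words divide $e$. Thus
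\[ e_0=(x^{2m}a_1)^{2m} \]
is a full idempotent word such that $B(m,m)$ is a retract of $H_{e_0}$. Its length is at most $|A|\,(6m)^2$.
\end{expl}

\begin{expl}\label{ex:infinite}
Let $A=\{a,b\}$ and suppose that $B(m,m)$ is infinite. Apply Example~\ref{ex:base} to $x=ba$. By \eqref{eq:squares} with $g=(ba)^2$, the idempotent $e=(babab)^{2m}$ is $\mathcal{D}$-equivalent to $e_0$. So $H_e$ is infinite.

The word $e$ ends with $abab$ and begins with $baba$, whence $ea\gR e$ and $ae\gL e$. As $e$ has no factor $aa$, the word $eaae$ does not divide $e$. By Proposition~\ref{prop:amplify}(b) with $p=q=a$, the group $B(\omega,m)$ is a retract of the maximal subgroup of $(aea)^{2m}$. By \eqref{eq:squares} with $g=(babab)^2$, this subgroup is isomorphic to the maximal subgroup containing
\[ \bigl(a(babab)^2a\bigr)^2=(abababbababa)^2. \]
\end{expl}

\subsection{Proof of the Rank Theorem}

In the next lemma $r$ may equal $\omega$, and $|H_e|-1$ means $\omega$ if $H_e$ is infinite.

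\begin{lem}\label{lem:glue}
Let $e$ be a full idempotent word such that $B(r,m)$ is a retract of $H_e$, where $r\geq 2$. Let $z$ be a product of $k+1$ factors of $e$. Then there is a full idempotent word $f$ such that
\begin{enumerate}[(a)]
\item $e$ and $z$ are factors of $f$, and $|f|\leq(6m)^k|e|$;
\item $B(r,m)$ is a retract of $H_f$;
\item if $z$ does not divide $e$, then $B(|H_e|-1,m)$ is a retract of $H_f$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first two factors $s$ and $t$ of $e$. Choose a prefix $p$ of $e$ ending with $s$ and a suffix $q$ of $e$ beginning with $t$. Since $ep$ and $qe$ are factors of $ee\sim e$, Lemma~\ref{lem:basic}(b) gives $ep\gR e$ and $qe\gL e$. We say that
\[ e'=(qep)^{2m} \]
arises from $e$ by \emph{gluing}. It is a full idempotent word of length at most $6m|e|$, and it has the factors $e$ and $st$.

By Proposition~\ref{prop:amplify}, either $e'\gD e$, or $B(|H_e|-1,m)$ is a retract of $H_{e'}$. Moreover $|H_e|-1\geq r$. Indeed, for finite $r$ we have $|H_e|\geq m^r$, and for $r=\omega$ the group $H_e$ is infinite. So in both cases $B(r,m)$ is a retract of $H_{e'}$.

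Now glue $k$ times, each time appending the next of the given factors of $z$. The resulting word $f$ satisfies (a) and (b). If $z$ does not divide $e$, then $f$ is not $\mathcal{D}$-equivalent to $e$, so some gluing changes the $\mathcal{D}$-class. Before the first such gluing the maximal subgroup is isomorphic to $H_e$. After it, the maximal subgroup has the retract $B(|H_e|-1,m)$, and all later gluings preserve this property by the previous paragraph. \qed
\end{proof}

We can now prove the main result, which we restate in full.

\begin{theorem}[Rank Theorem]\label{thm:main}
Let $m\geq 2$, let $A$ be a finite alphabet with at least two letters, and let $S$ be the free Burnside semigroup on $A$ satisfying $x^2=x^{2+m}$.
\begin{enumerate}[(a)]
\item For every $j\geq 0$, some word of length at most $|A|\,(6m)^{5j+2}$ represents an idempotent whose maximal subgroup has rank greater than $\tow(j)$.
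\item In every ideal of $S$ the ranks of the maximal subgroups have no finite upper bound.
\item If $B(r,m)$ is infinite for some finite $r$, then every ideal of $S$ contains a maximal subgroup isomorphic to $B(\omega,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We construct full idempotent words $e_j$ with $|e_j|\leq|A|\,(6m)^{5j+2}$ such that $B(\tow(j)+1,m)$ is a retract of $H_{e_j}$. For $j=0$ take the word $e_0$ of Example~\ref{ex:base}.

Given $e_j$, Proposition~\ref{prop:nondivisor} provides a product $z$ of at most six factors of $e_j$ that does not divide $e_j$. Let $e_{j+1}$ be the word obtained from Lemma~\ref{lem:glue}. Then $|e_{j+1}|\leq(6m)^5|e_j|$, and $B(|H_{e_j}|-1,m)$ is a retract of $H_{e_{j+1}}$. This completes the induction, because
\[ |H_{e_j}|-1\;\geq\;2^{\tow(j)+1}-1\;\geq\;\tow(j+1)+1. \]
The statement about ranks follows from Theorem~\ref{thm:lago} and Remark~\ref{rem:retract}.

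(b) Let $u$ represent an element of a given ideal. As a product of letters, $u$ is a product of factors of $e_j$. By Lemma~\ref{lem:glue} there is an idempotent word $f$ with factor $u$ such that $B(\tow(j)+1,m)$ is a retract of $H_f$. The group $H_f$ is contained in the ideal.

(c) Choose $j$ with $\tow(j)\geq r$. Then $H_{e_j}$ is infinite, so $B(\omega,m)$ is a retract of $H_{e_{j+1}}$. As in (b), Lemma~\ref{lem:glue} gives an idempotent $f$ in the ideal such that $B(\omega,m)$ is a retract of $H_f$. This group is countable and not finitely generated. By Theorem~\ref{thm:lago} it is isomorphic to $B(\omega,m)$. \qed
\end{proof}

\begin{cor}
For every $m\geq 2$, the two-generated free Burnside semigroup satisfying $x^2=x^{2+m}$ contains $B(r,m)$ for every finite $r$. If its word problem is decidable, then so is the word problem of each of these groups.
\end{cor}

\begin{proof}
The embeddings come from Theorem~\ref{thm:main}(a). Fix words representing the images of the $r$ generators and of their inverses. Substituting these words reduces the word problem of $B(r,m)$ to that of the semigroup. \qed
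\end{proof}

\begin{cor}
For every $m\geq 2$ and every $j$, there is a word over $\{a,b\}$ of length at most $2(6m)^{5j+2}$ whose $\sim$-class is not accepted by any nondeterministic automaton with at most $\tow(j+1)$ states.
\end{cor}

\begin{proof}
Consider an automaton accepting the class of $e_j$. For each $g\in H_{e_j}$, choose words $u_g$ and $v_g$ representing $g$ and $g^{-1}$. Fix an accepting run on $u_gv_g$, and let $s_g$ be its state after $u_g$. If $s_g=s_h$, then $u_gv_h$ is accepted, so $g=h$. Hence the automaton has at least $|H_{e_j}|>\tow(j+1)$ states. \qed
\end{proof}

\section{Conclusions and Future Work}

We have shown that at index two the maximal subgroups of a finitely generated free Burnside semigroup have unbounded rank for every period $m\geq 2$. They have infinite rank in every ideal as soon as the Burnside problem for exponent $m$ has a negative answer. This contrasts with every higher index, where all maximal subgroups are cyclic.

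Our estimates are lower bounds, and we have not determined which finite numbers occur as ranks. An exact count would require a description of all edges of do Lago's graphs, whereas the proof above follows only those created by gluing. The argument also gives no subgroup of infinite rank for the periods $2$, $3$, $4$ and $6$, where all finitely generated Burnside groups are finite.

Finally, the markers of Section~\ref{sec:markers} are invariants of the congruence generated by $x^2=x^3$. It would be interesting to know whether every set of words that is closed under divisors, and meets infinitely many classes of that congruence, must meet markers whose shortest words are arbitrarily long. By Lemma~\ref{lem:marker} this would imply that every element has finitely many divisors, and hence prove Brzozowski's conjecture in its remaining case.

\end{document}
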